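\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[authoryear,round]{natbib}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}{Example}
\newtheorem{assumption}{Assumption}

\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\str}{star}
\newcommand{\A}{\mathcal{A}_n}
\newcommand{\V}{\mathcal{V}_n}
\newcommand{\Rad}{\mathcal{R}}
\newcommand{\ah}{\hat{\alpha}}

\title{Error Bounds for Riesz Regression\\ Via a Single Induction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Debiasing a machine learner usually calls for an estimate of a Riesz representer.
Riesz regression supplies one by minimizing a quadratic loss.
Chernozhukov, Newey, Quintas-Mart\'inez and Syrgkanis bound its mean square error by a critical radius and an approximation error.
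Their proof invokes a uniform concentration lemma that rests on Talagrand's inequality, symmetrization, vector contraction and peeling.
We give a short proof that invokes no result from empirical process theory.
It consists of a variance calculation for one observation, an induction on the sample size, and a convexity argument at one radius.
The constants are explicit.
The same induction handles estimated weights, where we also correct the original statement.
\end{abstract}

\section{Introduction}

Treatment effects and policy effects can often be written as linear functionals of a regression.
When the regression is fitted by a machine learner, valid inference generally needs a bias correction.
That correction involves the Riesz representer $\alpha_0$ of the functional.
\citet{CNQS}, henceforth CNQS, estimate $\alpha_0$ by empirical risk minimization over an arbitrary class of functions and call the method Riesz regression.
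Their main theorem on this estimator, Theorem~2.1, is a finite sample bound on its mean square error.
It is the source of their rates for neural nets.

The probabilistic work in their proof is done by a lemma of \citet{FS}, which extends results of \citet[Chapter~14]{Wainwright} to vector valued classes.
Four separate tools lie behind that lemma.
The inequality of \citet{Talagrand} compares a supremum with its mean.
Symmetrization introduces random signs.
The contraction inequality of \citet{Maurer} removes the loss function.
Peeling then combines the bounds obtained at different radii.

The primary contribution of this paper is a proof in which one short induction replaces the first three tools and the fourth is not needed.
We bound the logarithm of an exponential moment of a supremum directly by the \emph{mean} of a Rademacher supremum.
For one observation this comes from $e^y\le 1+y+y^2$ and a variance bound.
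Jensen's inequality carries it from $n-1$ observations to $n$.
The resulting tail bound is used once, at one radius.
Nothing deeper than the inequalities of Jensen, Markov and Cauchy--Schwarz is assumed.

A second contribution is a proof along the same lines for the weighted Riesz regression of CNQS, Theorem~3.2.
That theorem is false as printed, and we prove a corrected version.
Its hypothesis is somewhat stronger when the weights are estimated on the same sample.
The unweighted theorem is proved in full, under two conventions on constants that CNQS leave implicit and that we show to be necessary.

The argument builds on earlier work on local Rademacher complexity.
Rescaling within a star hull in place of peeling appears in \citet{BBM}.
Shrinking an estimator along a segment by convexity is a known device; see \citet{vdG} and \citet{CLL}.
The recent guide of \citet{vdL} organizes such proofs around a uniform local concentration bound and also treats nuisances estimated on the same sample.
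Closest in aim is \citet{KRV}, who also work with exponential moments of a process with a negative quadratic term.
They replace Talagrand's inequality by a bound derived from an exponential Efron--Stein inequality, and they symmetrize and contract in separate steps.

We also draw on ideas from concentration of measure.
Up to constants, our Lemma~\ref{lem} follows from the first three tools above, so only its proof is offered as new.
Simplified proofs of Talagrand's inequality were given by \citet{Ledoux} using entropy, by \citet{Panchenko} using concentration on the discrete cube, and by \citet{Samson} using infimum convolution.
Tensorizing an exponential inequality that holds for a whole family of functions is the method of \citet{Maurey} and \citet{Samson}.
Inequality \eqref{eq:key} below has a Gaussian analogue in \citet{Vitale}.
Our variance bound is the usual Efron--Stein calculation for a supremum \citep[Chapter~3]{BLM}, in one variable.
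The step with two indices in \eqref{eq:pair} is that of \citet{MZ} and \citet{Maurer}.
What we add is the observation that these one-variable calculations can be chained first and tensorized once.

Section~\ref{sec:mean} states the main theorem and the lemma behind it.
Section~\ref{sec:gen} treats generalized regressions.
Appendix~\ref{app} contains the complete proofs.

\section{Riesz Regression for a Conditional Mean}\label{sec:mean}

\subsection{Parameters of Interest}

Let $W_1,\dots,W_n$ be independent copies of an observation $W$ that includes regressors $X$.
For a function $f$ of $W$ write
\[
Pf=\E[f(W)],\qquad P_nf=\frac1n\sum_{i=1}^n f(W_i),\qquad \|f\|^2=Pf^2,\qquad \|f\|_\infty=\sup_w|f(w)|.
\]
A random function is held fixed when $P$ is applied to it.
As usual, we assume that suprema of random processes can be taken over fixed countable subsets of their index sets.

The target is $\theta_0=\E[m(W,\gamma_0)]$, where $\gamma_0$ is a conditional mean given $X$ and $m(w,\gamma)$ is linear in $\gamma$.
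We write $m_\gamma$ for the function $w\mapsto m(w,\gamma)$.
The Riesz representer is the square integrable function $\alpha_0$ of $X$ satisfying
\begin{equation}\label{eq:riesz}
Pm_h=P(\alpha_0h)\quad\text{for every square integrable function $h$ of $X$}.
\end{equation}

\subsection{Estimation}

By \eqref{eq:riesz}, the loss $\ell(\alpha)=\alpha^2-2m_\alpha$ has mean $\|\alpha-\alpha_0\|^2-\|\alpha_0\|^2$.
Given a class $\A$ of functions of $X$, which need not be convex, a Riesz regression is any
\[
\ah\in\arg\min_{\alpha\in\A}P_n\ell(\alpha).
\]
We compare $\ah$ with a nonrandom $\alpha_*\in\A$, for instance the best approximation to $\alpha_0$ in $\A$.

\subsection{Convergence Rates for $\ah$}

For a class $\mathcal F$, let $\str(\mathcal F)=\{\xi f: f\in\mathcal F,\ 0\le\xi\le1\}$ and
\[
\Rad(\mathcal F)=\E\sup_{f\in\mathcal F}\Big|\frac1n\sum_{i=1}^n\epsilon_if(W_i)\Big|,
\]
where the $\epsilon_i$ are independent fair signs, independent of the data.
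A number $\delta>0$ \emph{bounds the critical radius} of a class $\mathcal F=\str(\mathcal F)$ if $\Rad(\{f\in\mathcal F:\|f\|\le\delta\})\le\delta^2$.
Multiplying functions by $\delta/s$ then shows that
\begin{equation}\label{eq:star}
\Rad(\{f\in\mathcal F:\|f\|\le s\})\le s\delta\quad\text{for all }s\ge\delta.
\end{equation}
Let $m\circ\A=\{m_\alpha:\alpha\in\A\}$.
The next two conditions are Assumptions 1 and 2 of CNQS.

\begin{assumption}\label{as:cont}
$\|m_h\|^2\le M\|h\|^2$ for all $h$.
\end{assumption}

\begin{assumption}\label{as:bdd}
$\|\alpha-\alpha_0\|_\infty\le1$ and $\|m_\alpha-m_{\alpha_0}\|_\infty\le1$ for all $\alpha\in\A$.
\end{assumption}

\begin{theorem}\label{thm:main}
Suppose that Assumptions \ref{as:cont} and \ref{as:bdd} hold and that $\delta_n$ bounds the critical radii of $\str(\A-\alpha_0)$ and $\str(m\circ\A-m_{\alpha_0})$.
Put $K=\max\{\sqrt M,\,1+\|\alpha_0\|_\infty\}$.
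For each $\zeta\in(0,1)$, with probability at least $1-\zeta$,
\[
\|\ah-\alpha_0\|\le3\|\alpha_*-\alpha_0\|+150K\Big(\delta_n+\sqrt{\ln(1/\zeta)/n}\Big).
\]
\end{theorem}

For $M\ge1$, squaring gives the conclusion of CNQS, Theorem~2.1:
\begin{equation}\label{eq:cnqs}
\|\ah-\alpha_0\|^2\le C\Big(M\delta_n^2+\|\alpha_*-\alpha_0\|^2+\frac{M\ln(1/\zeta)}{n}\Big),
\end{equation}
where $C$ depends only on a bound for $\|\alpha_0\|_\infty$.
CNQS call $C$ universal, but their proof also takes $\alpha_0$ to be bounded and absorbs the bound into $C$.
Neither this dependence nor a normalization such as $M\ge1$ can be avoided.

\begin{example}[The Constant]
Let $n\ge2$, $\Pr(X\in A)=n^{-2}$, $\alpha_0=n1_A$, $m(w,\alpha)=P(\alpha_0\alpha)$ and $\A=\{\alpha_0+c:|c|\le1\}$.
Both assumptions hold with $M=1$, and we may take $\alpha_*=\alpha_0$ and $\delta_n=n^{-1/2}$.
Here $\ah-\alpha_0$ is $(P-P_n)\alpha_0$ truncated to $[-1,1]$.
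With probability greater than $\zeta=1/(2n)$ some $X_i$ lies in $A$, and then $\|\ah-\alpha_0\|\ge1/2$.
So \eqref{eq:cnqs} fails for large $n$ if $C$ is absolute.

Next let $m=0$, $n=1$, $\Pr(X\in A)=1/2$ and $\A=\{0,1_A\}$, so that $\alpha_*=\alpha_0=0$.
Every $M>0$ is admissible, yet $1_A$ is a minimizer with probability $1/2$.
So \eqref{eq:cnqs} fails for $\zeta=1/4$ as $M\to0$.
\end{example}

All of the probability in the proof is in the following lemma, which the appendix proves from first principles.

\begin{lemma}\label{lem}
Let $b,\sigma,L>0$.
For $t\in T$ let $g_t$ and $f_{t1},\dots,f_{td}$ be bounded functions of $W$ such that $\|g_t\|_\infty\le b$, $\|g_t\|\le\sigma$ and, pointwise,
\[
|g_s-g_t|\le L\max_j|f_{sj}-f_{tj}|\quad\text{for all }s,t\in T.
\]
For each $x>0$, with probability at least $1-e^{-x}$,
\[
\sup_{t\in T}(P-P_n)g_t\le6L\sum_{j=1}^d\Rad(\{f_{tj}:t\in T\})+4\sigma\sqrt{\frac xn}+\frac{2bx}{n}.
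\]
\end{lemma}

\section{Riesz Regression for Generalized Regressions}\label{sec:gen}

When $\gamma_0$ is a generalized regression, such as a conditional quantile, the bias correction involves a weight $v_\rho(X)\le0$.
The class $\A$ lies in a closed linear space $\Gamma$ of square integrable functions of $X$, and $\alpha_0$ now minimizes $P(-v_\rho\alpha^2-2m_\alpha)$ over $\Gamma$.
The first order condition is
\begin{equation}\label{eq:foc}
Pm_h=-P(v_\rho\alpha_0h)\quad\text{for all }h\in\Gamma.
\end{equation}
The weight is estimated by $\hat v$, which takes values in a nonrandom class $\V$ of functions of $W$.
Its error is measured by $\|\hat v-v_\rho\|_X$, where $\|f\|_X=\|\E[f(W)\mid X]\|$.
The weighted Riesz regression is any
\[
\ah\in\arg\min_{\alpha\in\A}P_n(-\hat v\alpha^2-2m_\alpha).
\]

\begin{assumption}\label{as:wt}
There are $B\ge1$ and $\lambda\in(0,1]$ such that, for all $\alpha\in\A$ and $v\in\V$, the functions $\alpha$, $m_\alpha-m_{\alpha_*}$, $v$ and $v_\rho$ are bounded in absolute value by $B$, and
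\[
P\{|v_\rho|(\alpha-\alpha_*)^2\}\ge\lambda\|\alpha-\alpha_*\|^2.
\]
\end{assumption}

CNQS state these conditions except for the bound on $\alpha$.
Their proof uses that bound by treating $\alpha_0$ and $\alpha-\alpha_0$ as bounded.
Let $\sqrt{\V}=\{\operatorname{sign}(v)|v|^{1/2}:v\in\V\}$.

\begin{theorem}\label{thm:wt}
Suppose that Assumption \ref{as:cont} holds with $M\ge1$, that Assumption \ref{as:wt} holds, and that $\delta_n$ bounds the critical radii of
\[
\str(\A-\alpha_*),\qquad\str(m\circ\A-m_{\alpha_*}),\qquad\str\big(\sqrt{\V}\cdot(\A-\alpha_*)\big).
\]
For each $\zeta\in(0,1)$, with probability at least $1-\zeta$,
\[
\|\ah-\alpha_0\|^2\le C\Big(\frac{M}{\lambda^2}\delta_n^2+\frac1\lambda\|\alpha_*-\alpha_0\|^2+\frac1{\lambda^2}\|\hat v-v_\rho\|_X^2+\frac{M\ln(1/\zeta)}{\lambda^2n}\Big),
\]
where $C$ depends only on $B$.
If $\hat v$ is independent of the sample, the third class can be omitted.
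\end{theorem}

Apart from the conventions on constants, this differs from CNQS, Theorem~3.2, in three ways.
First, their last term has $\lambda$ in place of $\lambda^2$, although their proof ends with $\lambda^2$.
Second, they use $|v|^{1/2}$ without its sign, which gives the same critical radius when all weights are nonpositive.
The examples below show that the printed statement fails on both counts.

Third, they list $\str(\A-\alpha_*)$ only when $\hat v$ comes from a separate sample, and describe it as the weaker requirement.
It is indeed implied by the condition on the third class when $\V$ contains the constant $-1$.
For general $\V$ it is an additional hypothesis, and we have not determined whether it can be dropped for nonpositive weights.

\begin{example}[The Power of $\lambda$]
Let $m(W,\alpha)=Y\alpha(X)$ for a fair sign $Y$ independent of $X$.
Let $\hat v=v_\rho=-\lambda$ and let $\A$ consist of the constants in $[-1,1]$.
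Then $\alpha_*=\alpha_0=0$, $M=1$ and $\delta_n=n^{-1/2}$, and $\lambda\sqrt n\,\ah$ converges in distribution to a standard normal $Z$.
At $\zeta=e^{-1/\lambda}$ the printed bound would give $\Pr(Z^2>2C)\le e^{-1/\lambda}$, which is false for small $\lambda$.
\end{example}

\begin{example}[The Sign of the Weight]
Let $X$ be uniform on $[0,1]$, $m=0$, $v_\rho=-1$ and $\A=\{0,1\}$, so that $\alpha_*=\alpha_0=0$.
Let $\V$ consist of the functions equal to $1$ on a finite set and to $-1$ elsewhere, and let $\hat v$ equal $1$ exactly at the sample points.
Then $\|\hat v-v_\rho\|_X=0$.
Since $|v|=1$ for all $v\in\V$, the classes of CNQS admit $\delta_n=n^{-1/2}$.
Nevertheless $\ah=1$ for every $n$.
\end{example}

\appendix
\section{Proofs}\label{app}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume $K<\infty$.
Put
\[
x=\ln(1/\zeta),\qquad\eta=\delta_n+\sqrt{x/n},\qquad a=\|\alpha_*-\alpha_0\|,\qquad r=2a+150K\eta.
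\]
Let $T=\{h\in\str(\A-\alpha_*):\|h\|=r\}$ and
\[
g_h=\ell(\alpha_*+h)-\ell(\alpha_*)=h^2+2\alpha_*h-2m_h.
\]
Suppose that $\|\ah-\alpha_*\|>r$.
Then the segment from $\alpha_*$ to $\ah$ contains a point $\alpha_*+h$ with $h\in T$.
Since $P_n\ell$ is convex and $P_n\ell(\ah)\le P_n\ell(\alpha_*)$, we have $P_ng_h\le0$.
Hence, by \eqref{eq:riesz},
\begin{equation}\label{eq:bad}
(P-P_n)g_h\ge Pg_h=r^2+2P\{(\alpha_*-\alpha_0)h\}\ge r^2-2ar=150Kr\eta.
\end{equation}

We bound the probability of \eqref{eq:bad} with Lemma~\ref{lem}.
Each $h\in T$ is a difference $\xi(\alpha-\alpha_0)-\xi(\alpha_*-\alpha_0)$ of two members of $\str(\A-\alpha_0)$, with norms at most $2r$ and $r$.
Their images under $m$ have norms at most $2Kr$ and $Kr$.
So $|h|,|m_h|\le2$ by Assumption~\ref{as:bdd}, and \eqref{eq:star} gives
\[
\Rad(\{Kh:h\in T\})\le3Kr\delta_n,\qquad\Rad(\{m_h:h\in T\})\le3Kr\delta_n.
\]
Also $|\alpha_*+h|\le K$, because $\alpha_*+h$ is a convex combination of members of $\A$.
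Therefore
\[
|g_h-g_k|\le2K|h-k|+2|m_h-m_k|\quad\text{for }h,k\in T\cup\{0\}.
\]
Taking $k=0$ shows that $|g_h|\le8K$ and $\|g_h\|\le4Kr$.
Apply Lemma~\ref{lem} with $(f_{h1},f_{h2})=(Kh,m_h)$ and $L=4$.
Since $\sqrt{x/n}\le r$, with probability at least $1-\zeta$,
\[
\sup_{h\in T}(P-P_n)g_h\le144Kr\delta_n+16Kr\sqrt{x/n}+16Kx/n\le144Kr\eta.
\]
This excludes \eqref{eq:bad}.
Thus $\|\ah-\alpha_*\|\le r$, and $\|\ah-\alpha_0\|\le a+r$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem}]
By passing to a limit along increasing finite subsets, we may assume that $T$ is finite.
Let $W_1',\dots,W_n'$ be a second sample and let $\epsilon_1,\dots,\epsilon_n$ be uniform on $\{-1,1\}^d$, with all variables independent.
Write $f_t=(f_{t1},\dots,f_{td})$ and
\[
U_i(t)=g_t(W_i)-Pg_t-4Pg_t^2,\qquad V_i(t)=6\langle\epsilon_i,f_t(W_i')\rangle.
\]
We first show that if $b=1/2$ and $L=1$ then, for every $c\in\mathbb R^T$,
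\begin{equation}\label{eq:key}
\ln\E\exp\max_t\Big\{c_t+\sum_{i=1}^nU_i(t)\Big\}\le\E\max_t\Big\{c_t+\sum_{i=1}^nV_i(t)\Big\}.
\end{equation}

\emph{One observation.}
Drop the subscript $i$.
Let $S(w)=\max_t\{c_t+g_t(w)-Pg_t-4Pg_t^2\}$, and let $\tau=\tau(W)$ be the first index attaining $S(W)$.
Then
\[
S(W)-S(W')\le g_\tau(W)-g_\tau(W')\le1.
\]
It follows that $S(W)-PS\le1$ and that
\[
\Var S(W)=\E\big[(S(W)-S(W'))_+^2\big]\le2\E\big[g_\tau(W)^2+Pg_\tau^2\big].
\]
Put $G_t=g_t+2g_t^2$.
Applying $e^y\le1+y+y^2$, valid for $y\le1$, to $y=S(W)-PS$ gives
\[
\ln\E e^{S(W)}\le PS+\Var S(W)\le\E[c_\tau+G_\tau(W)-PG_\tau]=\E[c_\tau+G_\tau(W)-G_\tau(W')].
\]
Now $|G_s-G_t|\le3|g_s-g_t|\le3\E_\epsilon|\langle\epsilon,f_s-f_t\rangle|$, because $|z_j|=|\E[\epsilon^{(j)}\langle\epsilon,z\rangle]|\le\E|\langle\epsilon,z\rangle|$ for $z\in\mathbb R^d$, where $\epsilon^{(j)}$ is the $j$th coordinate of $\epsilon$.
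Hence
\begin{align}
\ln\E e^{S(W)}
&\le\E\max_s\{c_s/2+G_s(W)\}+\E\max_t\{c_t/2-G_t(W')\}\notag\\
&=\E\max_{s,t}\{(c_s+c_t)/2+G_s(W)-G_t(W)\}\notag\\
&\le\E\max_{s,t}\{(c_s+c_t)/2+3|\langle\epsilon,f_s(W)-f_t(W)\rangle|\}\notag\\
&=\E\max_t\{c_t+6\langle\epsilon,f_t(W)\rangle\}.\label{eq:pair}
\end{align}
In the last step, symmetry in $s$ and $t$ removes the absolute value.
The maximum then splits into two terms, which have equal means because $-\epsilon$ is distributed as $\epsilon$.
This is \eqref{eq:key} for $n=1$.

\emph{Induction.}
Let $F=\max_t\{c_t+\sum_{i<n}U_i(t)+V_n(t)\}$.
Let $\E_U$ average over $U_1,\dots,U_{n-1}$ and let $\E_V$ average over $V_n$.
By the case of one observation, applied conditionally on $U_1,\dots,U_{n-1}$, the left side of \eqref{eq:key} is at most
\[
\ln\E_U\exp(\E_VF)\le\E_V\ln\E_Ue^F.
\]
This inequality is Jensen's: with $H=\ln\E_Ue^F$, we have $\E_U\exp\E_V(F-H)\le\E_V\E_Ue^{F-H}=1$.
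The case of $n-1$ observations, with $c+V_n$ in place of $c$, bounds $\E_VH$ by the right side of \eqref{eq:key}.

\emph{The tail bound.}
For general $b$ and $L$, let $0<\theta\le1/(2b)$ and apply \eqref{eq:key} to $-\theta g_t$ and $\theta Lf_t$, with $c=0$.
By Markov's inequality and $Pg_t^2\le\sigma^2$, with probability at least $1-e^{-x}$,
\[
\max_t(P-P_n)g_t\le6L\sum_{j=1}^d\Rad(\{f_{tj}:t\in T\})+4\theta\sigma^2+\frac{x}{n\theta}.
\]
Take $\theta=\min\{1/(2b),\sqrt{x/n}/(2\sigma)\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:wt}]
The sample objective need not be convex, so we rescale the loss instead of the estimator.
Define $x$, $\eta$ and $a$ as in the proof of Theorem~\ref{thm:main}, and let $r\ge\eta$ be chosen below.
Constants $C$ depend only on $B$.
For $(v,\alpha)\in T=\V\times\A$ put
\[
h=\alpha-\alpha_*,\quad\xi=\frac{r}{\max\{r,\|h\|\}},\quad p=\xi h,\quad q=\xi^2h,\quad u=\operatorname{sign}(v)|v|^{1/2}.
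\]
The loss difference between $\alpha$ and $\alpha_*$ is $\Delta=-vh(\alpha+\alpha_*)-2m_h$.
We apply Lemma~\ref{lem} to
\[
g=\xi^2\Delta=-vq(\alpha+\alpha_*)-2m_q=-v(p^2+2\alpha_*q)-2m_q,\qquad f=(p,\,q,\,m_q,\,uq).
\]
Since $\|p\|,\|q\|\le r$, we have $|g|\le C$ and $\|g\|\le C\sqrt Mr$.
Each coordinate of $f$ lies in one of the three classes of the theorem and has norm at most $\sqrt{BM}\,r$.
By \eqref{eq:star}, its Rademacher average is at most $\sqrt{BM}\,r\delta_n$.
Marking a second index by primes, we have
\begin{gather*}
|g-g'|\le2B|v-v'||q|+4B^2|p-p'|+2B^2|q-q'|+2|m_q-m_{q'}|,\\
|v-v'||q|\le2\sqrt B\,|u-u'||q|\le2\sqrt B\,|uq-u'q'|+2B|q-q'|.
\end{gather*}
So the lemma applies with $L=C$.
If $\hat v$ is independent of the sample, condition on it and take $\V=\{\hat v\}$; then $v=v'$ and the coordinate $uq$ is not needed.

In either case there is $C_1\ge1$, depending only on $B$, such that $\sup_T(P-P_n)g\le C_1\sqrt Mr\eta$ with probability at least $1-\zeta$.
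Choose $r=4C_1\sqrt M\eta/\lambda$ and divide by $\xi^2$.
On this event,
\begin{equation}\label{eq:upper}
(P-P_n)\Delta\le\frac\lambda4\big(r^2+\|h\|^2\big)\quad\text{for all }(v,\alpha)\in T.
\end{equation}
On the other hand, \eqref{eq:foc} gives
\begin{align}
P\Delta&=P\big[|v_\rho|\{h^2+2h(\alpha_*-\alpha_0)\}\big]-P\big[(v-v_\rho)h(\alpha+\alpha_*)\big]\notag\\
&\ge\frac\lambda2\|h\|^2-2Ba^2-2B\|v-v_\rho\|_X\|h\|.\label{eq:lower}
\end{align}
Here we used $h^2+2hy\ge h^2/2-2y^2$ in the first term, and conditioned on $X$ in the second.

At $(\hat v,\ah)$ we have $P_n\Delta\le0$.
Combine \eqref{eq:upper} and \eqref{eq:lower} there, and use $2By\|h\|\le\lambda\|h\|^2/8+8B^2y^2/\lambda$ with $y=\|\hat v-v_\rho\|_X$.
This yields
\[
\|\ah-\alpha_*\|^2\le2r^2+\frac{16B}{\lambda}a^2+\frac{64B^2}{\lambda^2}\|\hat v-v_\rho\|_X^2.
\]
The conclusion follows from $\|\ah-\alpha_0\|^2\le2\|\ah-\alpha_*\|^2+2a^2$.
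\end{proof}

\end{document}
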